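\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\pro}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\| #1 \|}
\def\N{{\mathbb N}}
\def\Nspos{{\N_{>0}}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\V{{\cal V}}
\def\MR{{M_{\R}}}
\def\Aut{{\rm Aut}}
\def\Alt{{\rm Alt}}
\def\ev{{\rm ev}}
\def\odd{{\rm odd}}
\def\eps{\varepsilon}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{K\"ahler--Einstein toric Fano varieties\\and Diophantine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
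For every integer polynomial $p$ we construct a family of nonsingular toric Fano varieties $X(m)$, of constant
Picard number and with reductive automorphism groups, such that $X(m)$ is K\"ahler--Einstein exactly when $p(m)=0$.
The parameters $m$ are just the dimensions of some projective spaces. Hence, already for one fixed Picard number,
it is undecidable whether such a family has a K\"ahler--Einstein member. More generally, the barycenters of the
lattice points in the multiples $kP$, $k\geq 2$, of a smooth reflexive polytope can be prescribed, up to positive
factors, by any integer polynomial in $k(k+1)$. We deduce that the number of these barycenters needed to detect a
K\"ahler--Einstein metric is linear in the dimension, up to a logarithmic factor.
\end{abstract}

\section*{Introduction}

Let $X$ be a nonsingular toric Fano variety and $P$ its reflexive polytope. The existence problem for
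K\"ahler--Einstein metrics on $X$ was reduced to convex geometry in \cite{WZ04}, building on \cite{Mab87}:

\begin{theorem*}[Wang/Zhu 2004]
$X$ is K\"ahler--Einstein if and only if the barycenter $b_P$ is zero.
\end{theorem*}

One would then like to know which polytopes satisfy this equation. It lies between two conditions that can be read
off the fan. A sufficient one is that $P$ be {\em symmetric} in the sense of Batyrev and Selivanova \cite{BS99},
meaning that its lattice automorphisms have no common fixed vector other than $0$. A necessary one is that $\Aut(X)$
be reductive. For the latter Nill found a convex-geometric proof, along with four companions of the barycenter
condition \cite[Thm.~4.2]{Nil06}:

\begin{theorem*}[Nill 2004]
Each of the following equations forces $\Aut(X)$ to be reductive:
\begin{gather*}
{\rm (i)}\ b_P=0,\qquad {\rm (ii)}\ \sum_{u\in P\cap M}u=0,\qquad {\rm (iii)}\ b_{P^*}=0,\\
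{\rm (iv)}\ \sum_{v\in P^*\cap N}v=0,\qquad {\rm (v)}\ \sum_{v\in\V(P^*)}v=0.
\end{gather*}
\end{theorem*}

Batyrev and Selivanova asked whether symmetry accounts for all K\"ahler--Einstein examples. A computer search
\cite{NP11} showed that it does not, although in small dimension it nearly does:

\begin{theorem*}[Nill/Paffenholz 2009]
Up to dimension eight, exactly three nonsingular toric Fano varieties are K\"ahler--Einstein without being symmetric.
\end{theorem*}

These examples were generalised in \cite{Nak15}; for notions of symmetry see also \cite{JRZ25}. One might still hope
to describe the K\"ahler--Einstein varieties of each given Picard number, in the way that nonsingular toric Fano
varieties of Picard number two and three are described by linear conditions on integer parameters
\cite{Kle88,Bat91}. We show that this is impossible.

We use only $(\P^1)^\kappa$-bundles over products of projective spaces. In a {\em standard family} $X(m)$,
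$m\in\N_{>0}^r$, the twisting of the bundle is fixed, and the dimension of each factor of the base is either a
constant or one of $m_1,\ldots,m_r$ (Definition \ref{family}). In particular the Picard number is constant.

\begin{theorem*}
For every $p\in\Z[y_1,\ldots,y_r]$ there is a standard family, all of whose members satisfy {\rm (ii)--(v)}, such that
\[X(m)\text{ is K\"ahler--Einstein}\quad\Longleftrightarrow\quad p(m)=0.\]
\end{theorem*}

The negative solution of Hilbert's tenth problem now gives (see Corollary \ref{undec}):

\begin{corollary*}
There is a number $\rho$ such that no algorithm decides whether a given standard family of Picard number $\rho$ has
a K\"ahler--Einstein member.
\end{corollary*}

Any single variety can of course be tested by computing $b_P$. What does not exist is an effective description of the
set of solutions. Our $\rho$ is very large, and we make no claim about small Picard numbers.

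The theorem is a special case of a result on the {\em quantized barycenters} $b_k(P)$, the averages of the points of
$P\cap\frac1kM$. They interpolate between (ii), where $k=1$, and (i), where $k=\infty$. By \cite[Cor.~7.1]{RTZ21} the
equation $b_k(P)=0$ says that the $k$-th stability threshold $\delta_k(X)$ equals $1$. It holds for all $k$ exactly
when $(X,-K_X)$ is asymptotically Chow semistable (see \cite[\S2.5]{JR24}), and this can fail although $b_P=0$
\cite{OSY12}. Our main result, Theorem \ref{main}, realises any integer polynomial in $m$ and $1/(k(k+1))$ by the
barycenters $b_k$, $k\geq2$, up to positive factors. It has the following consequence (see Theorem \ref{levels}):

\begin{theorem*}
Every finite set $S\subseteq\Nspos$ containing $1$ equals $\{k\in\Nspos : b_k(P)=0\}$ for some nonsingular toric Fano
variety, which may be chosen to be K\"ahler--Einstein or not.

If $X$ has dimension $d$ and is not K\"ahler--Einstein, then at most $(d-1)/2$ of the $b_k(P)$ vanish. For all large
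$d$ there is such an $X$ with $b_k(P)=0$ for every $k\leq c\,d/\log d$, where $c>0$ is an absolute constant.
\end{theorem*}

Jin and Rubinstein proved that the quantized barycenters of a $d$-dimensional lattice polytope are all equal as soon
as $d+1$ of them are. They asked whether two of them can agree without all being equal \cite[\S2.1]{JR24}. The theorem
answers this, and shows that their bound has the right order up to the logarithm.

Three ideas in the proof come from elsewhere. Lemma \ref{recover} is the usual passage from a Pearson equation for
a weight to relations among its moments. Lemma \ref{forms} adapts Valiant's encoding of polynomials by perfect
matchings \cite{Val79}. The cycle of links in Section \ref{sec-main} is modelled on the parity gadgets of Cai, F\"urer
and Immerman \cite{CFI92}.

\medskip

Here is the plan of the paper.

Section \ref{sec-not} collects notation and the results we quote.

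Section \ref{sec-cube} introduces our polytopes and expresses their barycenters as weighted averages over a cube.

Section \ref{sec-mom} recovers the parameters $m$ and $k$ from the moments of certain weights on an interval, and
writes any polynomial in them as the mean of a product of linear forms.

Section \ref{sec-main} turns such a mean into the barycenter of a polytope, which proves the main theorem.

Section \ref{sec-app} contains the applications.

\section{Notation and basic definitions}
\label{sec-not}

Let $M$ and $N$ be dual lattices of rank $d$. A $d$-dimensional lattice polytope $P\subseteq\MR$ is {\em reflexive}
if each facet is given by an inequality $\pro{v}{\cdot}\geq-1$ with $v\in N$. These normals $v$ form the vertex set
$\V(P^*)$ of the dual polytope. We call $P$ {\em smooth} if the normals of the facets through any vertex are a basis
of $N$. The toric variety $X_P$ of the normal fan of a smooth reflexive polytope is a nonsingular Fano variety of
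Picard number $|\V(P^*)|-d$.

\begin{definition}
A {\em level} is an element $k\in\Nspos\cup\{\infty\}$. For finite $k$ put
\[b_k(P):=\frac{1}{k\,|kP\cap M|}\sum_{u\in kP\cap M}u,\qquad \eps_k:=\frac1{k(k+1)},\]
and let $I_k:=\{-k,\ldots,k\}$ carry the counting measure. Put $b_\infty(P):=b_P$ and $\eps_\infty:=0$, and let
$I_\infty:=[-1,1]$ carry the Lebesgue measure. The condition $k\geq2$ always includes $k=\infty$.
\end{definition}

Besides the theorems of Wang--Zhu and Nill, our proofs use two quoted results. The first is the weighted form of
Ehrhart's theorem \cite[Prop.~4.1]{BV97}.

\begin{theorem}
\label{ehrhart}
Let $P$ be a $d$-dimensional lattice polytope and $v\in N$. There is a polynomial $E$ of degree at most $d+1$ with
$E(k)=\sum_{u\in kP\cap M}\pro{v}{u}$ for all integers $k\geq0$. For $k\geq1$ the same sum over the interior lattice
points of $kP$ equals $(-1)^{d+1}E(-k)$.
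\end{theorem}

The second is due to Davis, Putnam, Robinson and Matiyasevich \cite{Mat93}.

\begin{theorem}
\label{mrdp}
For every recursively enumerable set $S\subseteq\Nspos$ there is an integer polynomial $p$ such that
$S=\{a\in\Nspos : p(a,m)=0\text{ for some }m\in\N_{>0}^r\}$.
\end{theorem}

For an integer linear form $\gamma$ on $\R^\kappa$ we write $\norm{\gamma}$ for the sum of the absolute values of its
coefficients.

\section{Reflexive polytopes over a cube}
\label{sec-cube}

This section describes the polytopes that will be used and computes their barycenters.

\begin{definition}
A {\em datum} on $\R^\kappa$ is a finite list of pairs $(n_j,\gamma_j)$, $j=1,\ldots,J$, where $n_j\in\Nspos$ and
$\gamma_j$ is a non-zero integer linear form on $\R^\kappa$ with $\norm{\gamma_j}\leq n_j$. Its polytope $P$ consists
of the points $(x,u_1,\ldots,u_J)\in\R^\kappa\times\prod_j\R^{n_j}$ with
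\[-1\leq x_i\leq1,\qquad u_{j,a}\geq-1,\qquad \sum_{a=1}^{n_j}u_{j,a}\leq1+\gamma_j(x)\qquad\text{for all }i,j,a.\]
\end{definition}

\begin{lemma}
\label{smooth}
The polytope $P$ of a datum is smooth and reflexive. The variety $X_P$ is a $(\P^1)^\kappa$-bundle over
$\prod_j\P^{n_j}$ and has Picard number $\kappa+J$.

If $\sum_{j:\,n_j=n}\gamma_j=0$ for every $n$, then $P$ satisfies {\rm (iii)}, {\rm (iv)} and {\rm (v)}.
\end{lemma}

\begin{proof}
The fibre of $P$ over a point $x$ of the cube is a product of simplices. The $j$-th of them is a translate of the
standard $n_j$-simplex, dilated by $n_j+1+\gamma_j(x)\geq1$. Divide the inequalities into groups: two for each $i$,
and $n_j+1$ for each $j$. The vertices of $P$ arise by turning all but one inequality of each group into an equation.
The corresponding normals form a block triangular matrix with unimodular diagonal blocks. So $P$ is smooth and
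reflexive, with $\kappa+J$ more facets than its dimension. The normals of the cube span the fan of $(\P^1)^\kappa$,
and the quotient fan is that of $\prod_j\P^{n_j}$.

The normals in a group of the first kind add up to $0$, and those of the $j$-th group add up to $\gamma_j$. This gives
(v). The polytope $P^*$ is triangulated by the unimodular simplices spanned by $0$ and its facets. So its only non-zero
lattice points are its vertices, which gives (iv). A normal in a group of size $g$ lies in a proportion $(g-1)/g$ of
these simplices. Hence $b_{P^*}$ is a multiple of $\sum_j\frac{n_j}{n_j+1}\gamma_j=0$.
\end{proof}

\begin{definition}
\label{family}
A {\em standard family} $P(m)$, $X(m):=X_{P(m)}$, is given by data depending on $m\in\N_{>0}^r$ in which $\kappa$, $J$
and all $\gamma_j$ are fixed, and each $n_j$ is either a constant or one of the parameters $m_1,\ldots,m_r$. We allow
$r=0$.
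\end{definition}

Fix a level $k$, which we suppress from the notation. For $n\geq0$ put
\[\omega_n(y):=\prod_{i=1}^n\big(k(n+1)+i+y\big)\quad(k<\infty),\qquad \omega_n(y):=(n+1+y)^n\quad(k=\infty).\]
The {\em weight} of a datum is $W(x):=\prod_j\omega_{n_j}(\gamma_j(x))$. It is positive on $I_k^\kappa$.

\begin{lemma}
\label{bary}
Let $\lambda:\R^\kappa\to\MR$ be the injective linear map sending $x$ to $(x,u)$ with $u_{j,a}=\gamma_j(x)/(n_j+1)$.
Then $b_k(P)$ is a positive multiple of
\[\lambda\Big(\int_{I_k^\kappa}x\,W(x)\,dx\Big).\]
\end{lemma}

\begin{proof}
Let $k$ be finite. The lattice points in the $j$-th simplex of the fibre of $kP$ over $x\in I_k^\kappa$ correspond to
the ways of writing $k(n_j+1)+\gamma_j(x)$ as a sum of $n_j+1$ non-negative integers, the first $n_j$ of which are the
$u_{j,a}+k$. There are $\omega_{n_j}(\gamma_j(x))/n_j!$ of them, and by symmetry $u_{j,a}$ has mean
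$\gamma_j(x)/(n_j+1)$. So the number of lattice points in the fibre is proportional to $W(x)$, and their mean is
$\lambda(x)$. For $k=\infty$ use volumes instead.
\end{proof}

\section{The moments of the weights}
\label{sec-mom}

We now express an arbitrary polynomial in $m$ and $\eps_k$, up to a positive factor, as the mean value of a product
of linear forms. The point is that these forms depend neither on $m$ nor on $k$.

{\em In this section $m\in\N_{>0}^r$, $m_0:=0$, and $k$ is a level.}

\begin{definition}
For $n\geq0$ let $\pi_n$ be the probability measure on $I_k$ with density proportional to
$\omega_n(x)\,\omega_n(-x)$. Its odd moments vanish. Put
\[\mu_{n,j}:=\int x^{2j}\,d\pi_n,\qquad q_{n,j}:=\mu_{n,j}/\mu_{n,j-1}>0.\]
Let $\Z[Q]$ be the polynomial ring in the variables $Q_{i,j}$, where $0\leq i\leq r$ and $1\leq j\leq3$. For
$f\in\Z[Q]$ we denote by $f(m,k)$ its value at $Q_{i,j}=q_{m_i,j}$.
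\end{definition}

The measure $\pi_0$ is uniform. For finite $k$ we have $q_{0,1}=k(k+1)/3$ and $q_{0,2}=(3k(k+1)-1)/5$, and for
$k=\infty$ we have $q_{0,1}=1/3$ and $q_{0,2}=3/5$. So the linear forms
\[T:=3Q_{0,1},\qquad H:=9Q_{0,1}-5Q_{0,2}\]
take the values $(T,H)=(k(k+1),1)$ for finite $k$, and $(1,0)$ for $k=\infty$. In both cases
\begin{equation}
\label{eps}
T(m,k)>0,\qquad H(m,k)=\eps_k\,T(m,k).
\end{equation}

The moments of $\pi_n$ depend on $n$ in a complicated way. Nevertheless $n$ is a rational function of them:

\begin{lemma}
\label{recover}
For $i=1,\ldots,r$ there are homogeneous $A_i,B_i\in\Z[Q]$ of degree four such that, for all $m$ and all $k\geq2$,
\[A_i(m,k)>0,\qquad B_i(m,k)=m_i\,A_i(m,k).\]
\end{lemma}

\begin{proof}
For $a=1,2$ consider the following polynomials in $x$, $h$ and $T$:
\begin{align*}
g_a(x)&:=(2x+h)\big(T-x(x+h)\big)\big(x(x+h)\big)^{a-1},\\
\delta_a&:=\big(g_a(x)-g_a(x-h)\big)/h,\qquad \sigma_a:=x\big(g_a(x)+g_a(x-h)\big).
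\end{align*}
The polynomial $g_a(x-h)$ equals $-g_a(-x)$, and it also arises from $g_a(x)$ by changing the sign of $h$. Hence
$\delta_a$, $\sigma_a$ and $x^2\delta_a$ are integer polynomials in $x^2,h^2,T$, homogeneous of degrees $a$, $a+1$ and
$a+1$. Replace in them $h^2$ by $H$, and each power $x^{2j}$ by $Q_{i,1}\cdots Q_{i,j}$. We get homogeneous elements
$D_a$, $S_a$, $C_a$ of $\Z[Q]$ of the same degrees. Define
\[A_i:=D_2S_1-D_1S_2,\qquad B_i:=D_1C_2-D_2C_1-A_i.\]

Now fix $m$ and $k$, and use the same letters for the values. Put $n:=m_i$, $K:=n+1$ and
$V(x):=\omega_n(x)\omega_n(-x)$. Set $h=1$ for finite $k$, and $h=0$ for $k=\infty$. Then $D_a,S_a,C_a$ are the means of
$\delta_a,\sigma_a,x^2\delta_a$ with respect to $\pi_n$. Write $Y:=x(x+h)$. We claim that there is a positive measure
$\nu$, on whose support $Y$ is not constant, with
\begin{gather}
\label{pearson}
K^2T\,D_a-K\,S_a=C_a,\\
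\label{nu}
D_a=n\int Y^{a-1}d\nu,\qquad S_a=\int Y^{a-1}(K^2T-Y)\,d\nu.
\end{gather}
This suffices. Indeed, eliminating $K^2T$ from (\ref{pearson}) gives $KA_i=B_i+A_i$, and (\ref{nu}) gives
\[A_i=n\Big(\int d\nu\int Y^2d\nu-\Big(\int Y\,d\nu\Big)^2\Big)>0.\]
In proving the claim we may ignore the normalising constant of $\pi_n$.

Let $k=\infty$. Then $T=1$, $V=(K^2-x^2)^n$, $\delta_a=g_a'$, $\sigma_a=2xg_a$ and $g_a(\pm1)=0$. Integrating the
derivative of $g_a\cdot(K^2-x^2)^K$ over $[-1,1]$ gives (\ref{pearson}). After an integration by parts in $D_a$ we get
(\ref{nu}) with $d\nu=4x^2(1-x^2)(K^2-x^2)^{n-1}dx$.

Let $k$ be finite. Put $\alpha(x):=(kK+K+x)(kK-x)=K^2T-Kx-x^2$ and $\beta(x):=\alpha(-x-1)$. By the definition of
$\omega_n$,
\[V(x)\,\alpha(x)=V(x+1)\,\beta(x),\]
and $\beta(x)>0$ for $-k\leq x<k$. As $g_a(k)=g_a(-k-1)=0$, the sum
\[\sum_{x=-k}^kV(x)\big(g_a(x)\alpha(x)-g_a(x-1)\alpha(-x)\big)\]
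telescopes to $0$. The bracket equals $(K^2T-x^2)\delta_a-K\sigma_a$, so (\ref{pearson}) holds. Shifting the summation
index gives
\begin{align*}
D_a&=\sum_{x=-k}^{k-1}g_a(x)\big(V(x)-V(x+1)\big),\\
S_a&=\sum_{x=-k}^{k-1}g_a(x)\big(xV(x)+(x+1)V(x+1)\big).
\end{align*}
We have $\beta-\alpha=n(2x+1)$ and $x\beta+(x+1)\alpha=(2x+1)(K^2T-Y)$. So (\ref{nu}) holds if $\nu$ gives each
$x\in\{-k,\ldots,k-1\}$ the positive mass $(2x+1)^2(T-Y)V(x)/\beta(x)$. For $k\geq2$ the support contains $x=0$ and
$x=1$, where $Y=0$ and $Y=2$.
\end{proof}

\begin{corollary}
\label{homog}
For every $p\in\Z[y_1,\ldots,y_r,\eps]$ there is a homogeneous $f\in\Z[Q]$ of positive degree such that $f(m,k)$ is a
positive multiple of $p(m,\eps_k)$ for all $m$ and all $k\geq2$.
\end{corollary}

\begin{proof}
Choose $D\geq\max(1,\deg p)$ and put
\[f:=(TA_1\cdots A_r)^D\,p(B_1/A_1,\ldots,B_r/A_r,H/T).\]
Now apply (\ref{eps}) and Lemma \ref{recover}.
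\end{proof}

The next notion serves to keep track of dimensions.

\begin{definition}
A {\em network} is a finite acyclic directed multigraph without isolated vertices, with a distinguished source and a
distinguished sink, such that all paths from the source to the sink have the same positive length. Each arc has a label
$c\,Q_{i,j}$ with $c\in\Z\setminus\{0\}$. The {\em value} of the network is the sum, over these paths, of the products of
the labels. Its {\em size} is the sum of $|c|$ over all arcs.
\end{definition}

Every homogeneous $f\in\Z[Q]$ of positive degree is the value of a network: take one path for each monomial (and two
cancelling paths if $f=0$). Joining networks in series multiplies their values. Joining networks of equal length in
parallel adds their values.

\begin{lemma}
\label{forms}
Let $f$ be the value of a network of size $\tau$. Then there are variables $w_1,\ldots,w_l$, types
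$i(1),\ldots,i(l)\in\{0,\ldots,r\}$, and non-zero integer linear forms $\ell_1,\ldots,\ell_R$ in $w$, with $R\geq2$ even
and $l+\sum_a\norm{\ell_a}=O(\tau)$, such that for all $m$ and $k$
\[\int\ell_1\cdots\ell_R\;d\pi_{m_{i(1)}}(w_1)\cdots d\pi_{m_{i(l)}}(w_l)\]
is a positive multiple of $f(m,k)$.
\end{lemma}

\begin{proof}
Split every vertex other than the source and the sink into two, one keeping the incoming arcs and the other the
outgoing arcs. Join the two halves by a new edge labelled $Q_{0,1}$, and forget the directions. As the network is
acyclic, a perfect matching of the resulting graph consists of the arcs of one path from the source to the sink,
together with the new edges at all vertices off this path. All these paths have the same length. So the sum over all
perfect matchings of the products of the labels is $f$ times a power of $Q_{0,1}$.

For an edge $e$ with label $c\,Q_{i,j}$ introduce a variable $w_e$ of type $i$. Assign $c\,w_e$ to one end of $e$ and
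$w_e$ to the other. Our forms are the following: for each vertex the sum of the terms assigned to it, and for each edge
$e$ another $2j-2$ copies of $w_e$. Their number is even, and their total norm is $O(\tau)$.

Expand the product of the vertex forms. A term has mean zero unless every edge is chosen by both of its ends or by
neither, that is, unless the chosen edges form a perfect matching. An edge outside the matching then contributes the
factor $\mu_{m_i,j-1}$, and an edge in it contributes $c\,\mu_{m_i,j}=c\,q_{m_i,j}\,\mu_{m_i,j-1}$. So the integral is
the value of the above sum over matchings, times a product of positive moments.
\end{proof}

\section{Reflexive polytopes with prescribed barycenters}
\label{sec-main}

We come to the main result.

\begin{theorem}
\label{main}
From any $p\in\Z[y_1,\ldots,y_r,\eps]$ one can compute a standard family $P(m)$, $m\in\N_{>0}^r$, with the following
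properties.
\begin{enumerate}
\item Every $P(m)$ satisfies {\rm (ii)--(v)}. In particular $\Aut(X(m))$ is reductive.
\item For every $m$ there are a vector $e\neq0$ and numbers $c_k>0$ such that
\[b_k(P(m))=c_k\;p(m,\eps_k)\;e\qquad\text{for }k=2,3,\ldots,\infty.\]
\end{enumerate}
In particular $X(m)$ is K\"ahler--Einstein if and only if $p(m,0)=0$.
\end{theorem}

The weight of a datum is positive and has high degree in each $\gamma_j$, whereas Lemma \ref{forms} calls for a signed
product of linear forms. We bridge this gap by adding coordinates whose integration antisymmetrises the weight.
Exactly one linear factor per form will survive.

\begin{definition}
A {\em block} is a tuple $y$ of coordinates with a group $G$ acting on it, a character $\chi$ of $G$, and two functions
$\theta$, $\varphi$ of $y$. There are two kinds.
\begin{itemize}
\item A {\em small} block is a single coordinate. Here $G=\{\pm1\}$, $\chi(g)=g$, $\theta=y$ and $\varphi=2\sinh y$.
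\item A {\em large} block is a triple $(y_1,y_2,y_3)$. Here $G$ is the group of signed permutations, $\chi$ is the sign
of the underlying permutation, and
\[\theta=\prod_{a<b}(y_a^2-y_b^2),\qquad\varphi=\prod_{a<b}(2\cosh y_a-2\cosh y_b).\]
\end{itemize}
\end{definition}

In both cases $\theta$ and $\varphi$ transform under $G$ by $\chi$, and they have the same sign at every point. For a
large block, $\varphi$ is the determinant with rows $(2\cosh2y_a,\,2\cosh y_a,\,1)$. So if $s,s'$ are two further
coordinates, we can expand
\[\Phi(s,s',y):=2\sinh s\cdot2\sinh s'\cdot\varphi(y)
=\sum_{\gamma\in\Gamma^+}\exp\gamma-\sum_{\gamma\in\Gamma^-}\exp\gamma.\]
Here $\Gamma^+$ and $\Gamma^-$ are disjoint sets of non-zero integer linear forms in $(s,s',y)$ of norm at most $5$. Each
has $4$ elements for a small block, and $48$ for a large one. For signs $\eta,\eta'$ and $g\in G$, the substitution
$(s,s',y)\mapsto(\eta s,\eta's',gy)$ preserves both sets if $\eta\eta'\chi(g)=1$, and exchanges them otherwise.

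The {\em link} on $(s,s',y)$ is the list of pairs $(5,\gamma)$ with $\gamma\in\Gamma^+$. Put
\[U^\pm:=\prod_{\gamma\in\Gamma^\pm}\omega_5(\gamma),\qquad U^\ev:=\tfrac12(U^++U^-),\qquad U^\odd:=\tfrac12(U^+-U^-).\]
The weight of the link is $U^+=U^\ev+U^\odd$. The above substitution fixes $U^\ev$ and multiplies $U^\odd$ by
$\eta\eta'\chi(g)$.

\begin{lemma}
\label{sign}
At every point with coordinates in $I_k$, the sign ($+$, $-$ or $0$) of $U^\odd$ is that of $ss'\theta(y)$ for a small
block, and that of $-ss'\theta(y)$ for a large block.
\end{lemma}

\begin{proof}
Write $\omega_5(\gamma)=\prod_{i=1}^5(a_i+\gamma)$, where $a_i=6k+i$, or $a_i=6$ if $k=\infty$. All factors are positive
at the given point. Since $|\Gamma^+|=|\Gamma^-|$, Frullani's formula
$\log(a/b)=\int_0^\infty(\exp(-b\xi)-\exp(-a\xi))\,d\xi/\xi$ gives
\[\log\frac{U^+}{U^-}=-\sum_{i=1}^5\int_0^\infty\exp(-a_i\xi)\,\Phi(-\xi s,-\xi s',-\xi y)\,\frac{d\xi}{\xi}.\]
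The function $\Phi$ is odd for a small block and even for a large one. For all $\xi>0$ the number
$\Phi(\xi s,\xi s',\xi y)$ has the sign of $ss'\theta(y)$.
\end{proof}

For several blocks on disjoint sets of coordinates, let $G$ be the product of their groups and $\chi$ the product of
their characters. Put $\Alt\,F:=|G|^{-1}\sum_{g\in G}\chi(g)\,F\circ g$.

\begin{lemma}
\label{alt}
Let $v$ be a small block and $(z_b,z_b',z_b'')$, $b=1,\ldots,n$, be large blocks. Let $\ell$ be a linear form in other
coordinates, and $L:=\ell+v+z_1+\cdots+z_n$. Then
\[F:=\omega_{2n+1}(L)\,\omega_{2n+1}(-L)\prod_{b=1}^n\omega_1(z_b')\,\omega_1(-z_b')\]
satisfies $\Alt\,F=c\cdot\ell\cdot v\cdot\prod_b\theta(z_b,z_b',z_b'')$, where $c\neq0$ depends only on $n$.
\end{lemma}

\begin{proof}
The first two factors form an even polynomial in $L$ with leading term $-L^{4n+2}$, and
$\omega_1(z_b')\omega_1(-z_b')$ is a constant minus $z_b'^2$. Expand $F$ into monomials in $\ell$, $v$, $z_b$ and $z_b'$.

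The operator $\Alt$ kills a monomial unless the exponent of $v$ is odd and the three exponents in each large block are
even and distinct. The exponent of $z_b''$ is $0$ and that of $z_b'$ is $0$ or $2$. So in a surviving monomial $z_b'$ has
exponent $2$, and $z_b$ has an even exponent of at least $4$. The total degree in $\ell,v,z_1,\ldots,z_n$ is then at least
$4n+1$. It is also even and at most $4n+2$, so it equals $4n+2$. By parity the one remaining unit belongs to $\ell$.

Hence only the monomial $\ell\,v\prod_bz_b^4z_b'^2$ survives. Its coefficient is $(-1)^{n+1}(4n+2)!/24^n$, and
antisymmetrising $z_b^4z_b'^2$ gives $\theta(z_b,z_b',z_b'')/6$.
\end{proof}

\begin{proposition}
\label{realise}
Let $f$ be the value of a network of size $\tau$. There is a standard family $P(m)$ satisfying {\rm (ii)--(v)} such that,
for each $m$,
\[b_k(P(m))=c_k\,f(m,k)\,e\qquad\text{for all }k\geq2,\]
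with $c_k>0$ and with $e\neq0$ independent of $k$. If $r=0$, the polytope has dimension $O(\tau)$.
\end{proposition}

\begin{proof}
{\em The datum.} Take $w_1,\ldots,w_l$ and $\ell_1,\ldots,\ell_R$ from Lemma \ref{forms}. For each $a=1,\ldots,R$
introduce a small block $v_a$ and large blocks $(z_{a,b},z_{a,b}',z_{a,b}'')$, $b=1,\ldots,\norm{\ell_a}$. Put
\[L_a:=\ell_a+v_a+\sum_bz_{a,b},\qquad\text{so that}\quad\norm{L_a}=2\norm{\ell_a}+1.\]
Add one more small block $t$. Enumerate all blocks as $y^\beta$, $\beta\in\Z/B\Z$, and introduce further coordinates
$s_\beta$, $\beta\in\Z/B\Z$. The coordinates of the cube are the $w_j$, the $s_\beta$ and those of the blocks. The datum
consists of
\begin{itemize}
\item[(a)] the pairs $(m_{i(j)},\pm w_j)$ for every $j$ with $i(j)\neq0$;
\item[(b)] the pairs $(\norm{L_a},\pm L_a)$ and $(1,\pm z_{a,b}')$ for all $a$ and $b$;
\item[(c)] the link on $(s_{\beta-1},s_\beta,y^\beta)$ for every $\beta$.
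\end{itemize}
This is a standard family. Apart from (a), its dimension is $O(l+\sum_a\norm{\ell_a})=O(\tau)$.

The forms in (a) and (b) come in opposite pairs. The sum of the forms of a link is invariant under all substitutions with
$\eta\eta'\chi(g)=1$. These substitutions can change the sign of any given coordinate, so the sum is zero. By Lemma
\ref{smooth} conditions (iii)--(v) hold.

Fix $m$ and a level $k$, and let $W$ be the weight. By Lemma \ref{bary} we have to compute $\int xW$.

{\em All coordinates except $t$.} Since $R$ is even, there are signs $\eta_\beta$ such that
$\eta_{\beta-1}\eta_\beta=-1$ exactly when $y^\beta$ is one of the $v_a$. Consider the map that fixes $t$, negates all
$w_j$ and all other blocks, and multiplies each $s_\beta$ by $\eta_\beta$. It permutes the pairs in (a) and (b). It also
preserves every link, because $\chi(-{\rm id})$ is $-1$ for a small block and $1$ for a large one. So it preserves $W$.
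The same is true with $-\eta$ in place of $\eta$. Every coordinate other than $t$ is negated by one of these two maps,
so its integral against $W$ is zero.

{\em The coordinate $t$.} We have
\[W=\Omega(w)\cdot F_1\cdots F_R\cdot\prod_\beta\big(U_\beta^\ev+U_\beta^\odd\big).\]
Here $\Omega$ is proportional to the density of the product measure in Lemma \ref{forms}, $F_a$ is the polynomial of Lemma
\ref{alt} for $\ell=\ell_a$ and $n=\norm{\ell_a}$, and the $U_\beta$ belong to the links.

Multiply out the last product. The coordinate $s_\beta$ occurs only in the links $\beta$ and $\beta+1$. If a term contains
the even part of one of these and the odd part of the other, its integral over $s_\beta$ vanishes. As the links form a
cycle, only $\prod_\beta U^\ev_\beta$ and $\prod_\beta U^\odd_\beta$ remain. The first product is even in $t$, and $\Omega$
and the $F_a$ do not involve $t$. So it contributes nothing to $\int tW$, and
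\[\int tW=\int\Omega\cdot t\,F_1\cdots F_R\cdot\prod_\beta U_\beta^\odd.\]
The product of the groups of all blocks preserves the domain of integration and its measure, and it acts on
$\prod_\beta U^\odd_\beta$ by $\chi$. Hence we may replace $tF_1\cdots F_R$ by its antisymmetrisation. The factors
$t,F_1,\ldots,F_R$ involve disjoint sets of blocks, so Lemma \ref{alt} gives
\[\Alt(tF_1\cdots F_R)=c\,\ell_1\cdots\ell_R\prod_\beta\theta(y^\beta),\]
with $c\neq0$ independent of $m$ and $k$. The integral now splits:
\begin{equation}
\label{split}
\int tW=c\,\Big(\int\Omega\,\ell_1\cdots\ell_R\,dw\Big)
\Big(\int\prod_\beta\theta(y^\beta)\,U_\beta^\odd\,ds\,dy\Big).
\end{equation}

The first bracket is a positive multiple of $f(m,k)$ by Lemma \ref{forms}. By Lemma \ref{sign}, the integrand of the
second bracket has the sign of
\[(-1)^{\sum_a\norm{\ell_a}}\prod_\beta s_\beta^2\,\theta(y^\beta)^2.\]
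For $k\geq2$ this expression is non-zero on a set of positive measure, since $I_k$ contains three numbers with distinct
squares. So the second bracket is non-zero, and its sign does not depend on $k$. The formula for $b_k$ follows, with $e$
equal to $\pm$ the image under $\lambda$ of the unit vector in the direction $t$.

For $k=1$ the function $\theta$ of a large block vanishes on all of $\{-1,0,1\}^3$. Then (\ref{split}) is zero, which
is condition (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{realise} to a network whose value is the polynomial $f$ of Corollary \ref{homog}. Every step of
the construction is explicit. Reductivity follows from Nill's theorem, and the last assertion from that of Wang and Zhu.
\end{proof}

\section{Undecidability and the vanishing levels}
\label{sec-app}

We first apply Theorem \ref{main} at the level $\infty$.

\begin{corollary}
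\label{undec}
For every recursively enumerable set $S\subseteq\Nspos$ there is a standard family $X(a,m_1,\ldots,m_r)$, all of whose
members have reductive automorphism group, such that
\[S=\{a : X(a,m)\text{ is K\"ahler--Einstein for some }m\}.\]
If $S$ is not recursive, then no algorithm decides for given $a$ whether the family $X(a,\cdot)$ has a
K\"ahler--Einstein member. Moreover no computable function of $a\in S$ bounds the smallest dimension of such a member.
\end{corollary}

\begin{proof}
The first assertion combines Theorems \ref{mrdp} and \ref{main}, and the second follows from it. A computable bound would
leave finitely many polytopes for each $a$. Computing their barycenters would then decide whether $a\in S$.
\end{proof}

The families $X(a,\cdot)$ are standard and share one Picard number, so this proves the corollary stated in the
introduction.

\begin{remark}
Symmetry behaves quite differently. A lattice automorphism of the polytope of a datum permutes the groups of normals from
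the proof of Lemma \ref{smooth}, and the groups of the cube are those with sum zero. So it induces a signed permutation of
$\R^\kappa$ preserving the list of pairs, and every such signed permutation arises in this way. The permutations within
the other groups have the fixed space $\lambda(\R^\kappa)$. Hence whether a member of a standard family is symmetric
depends only on which of the numbers $n_j$ are equal to each other.
\end{remark}

\begin{remark}
Take $p=p_0(y)+\eps\,p_1(y)$ in Theorem \ref{main}. Then $X(m)$ is K\"ahler--Einstein if and only if $p_0(m)=0$, and all
its quantized barycenters vanish if and only if $p_0(m)=p_1(m)=0$. So the asymptotically Chow semistable members can be
cut out from the K\"ahler--Einstein ones by a second arbitrary equation.
\end{remark}

Now we drop the parameters and let the level vary. Put
\[Z(P):=\{k\in\Nspos : b_k(P)=0\}.\]

\begin{theorem}
\label{levels}
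\begin{enumerate}
\item[]
\item Let $S\subseteq\Nspos$ be finite with $1\in S$. There are smooth reflexive polytopes $P$, $P'$ satisfying
{\rm (ii)--(v)} with $Z(P)=Z(P')=S$, $b_P\neq0$ and $b_{P'}=0$.
\item If $P$ is a $d$-dimensional reflexive polytope with $b_P\neq0$, then $|Z(P)|\leq(d-1)/2$.
\item There is $c>0$ such that, for all large $d$, some $d$-dimensional smooth reflexive polytope $P$ has $b_P\neq0$ and
$Z(P)=\{1,\ldots,\lfloor c\,d/\log d\rfloor\}$.
\end{enumerate}
\end{theorem}

In particular, even for nonsingular varieties, (i) does not follow from (ii)--(v) together with any finite number of the
equations $b_k(P)=0$.

\begin{proof}
1. Apply Theorem \ref{main} with $r=0$ to $p=\prod_{j\in S\setminus\{1\}}(1-j(j+1)\eps)$ and to $\eps p$.

2. Choose $v\in N$ with $\pro{v}{b_P}\neq0$, and let $E$ be as in Theorem \ref{ehrhart}. Since $b_k(P)$ tends to $b_P$, we
have $E\neq0$. The interior lattice points of $(k+1)P$ are the lattice points of $kP$, so $E(-k-1)=\pm E(k)$ for
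$k\geq0$. Thus $E$ vanishes at $k$ and at $-k-1$ for every $k\in Z(P)\cup\{0\}$. This gives $2|Z(P)|+2\leq d+1$.

3. Let $n=\sum_{i=0}^{b-1}n_i2^{b-1-i}$ be a positive integer with $b$ binary digits $n_i$. Take a path
$x_0\to\cdots\to x_{b-1}$ with labels $Q_{0,1}$ and a path $x'_1\to\cdots\to x'_b$ with labels $2Q_{0,1}$. Add an arc
$x_i\to x'_{i+1}$ with label $Q_{0,1}$ whenever $n_i=1$. With source $x_0$ and sink $x'_b$ this is a network of size $O(b)$
and value $n\,Q_{0,1}^b$. Joining networks in series and in parallel, we obtain one of size $O(b)$ and value
$Q_{0,1}^b(T-nH)$.

Given $k_0\geq2$, do this for $n=j(j+1)$, $j=2,\ldots,k_0$, and join the results in series. The resulting network has size
$O(k_0\log k_0)$. By (\ref{eps}) its value at the level $k$ is a positive multiple of
$\prod_{j=2}^{k_0}(1-j(j+1)\eps_k)$. Proposition \ref{realise} gives a smooth reflexive polytope $P$ of dimension at most
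$Ck_0\log k_0$, for an absolute constant $C\geq1$, with $b_P\neq0$ and $Z(P)=\{1,\ldots,k_0\}$.

Put $c:=1/C$ and $k_0:=\lfloor c\,d/\log d\rfloor$. Then $\dim P\leq d$. To reach the dimension $d$, take the product with
the reflexive simplex of a projective space. All barycenters of that simplex vanish by symmetry, so the product has the
required properties.
\end{proof}

\begin{remark}
The hypothesis $1\in S$ comes from the large blocks, which force $b_1=0$. We do not know whether the formula of Theorem
\ref{main} can be arranged to hold at the level $k=1$ as well.
\end{remark}

\begin{thebibliography}{OSY12}

\bibitem[Bat91]{Bat91} V.~V.~Batyrev, On the classification of smooth projective toric varieties,
{\em Tohoku Math. J.} 43 (1991), 569--585.

\bibitem[BS99]{BS99} V.~V.~Batyrev, E.~N.~Selivanova, Einstein--K\"ahler metrics on symmetric toric Fano manifolds,
{\em J. Reine Angew. Math.} 512 (1999), 225--236.

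\bibitem[BV97]{BV97} M.~Brion, M.~Vergne, Lattice points in simple polytopes,
{\em J. Amer. Math. Soc.} 10 (1997), 371--392.

\bibitem[CFI92]{CFI92} J.-Y.~Cai, M.~F\"urer, N.~Immerman, An optimal lower bound on the number of variables for graph
identification, {\em Combinatorica} 12 (1992), 389--410.

\bibitem[JR24]{JR24} C.~Jin, Y.~A.~Rubinstein, Asymptotics of quantized barycenters of lattice polytopes with
applications to algebraic geometry (with an appendix by Y.~Liu), arXiv:2406.18969.

\bibitem[JRZ25]{JRZ25} C.~Jin, Y.~A.~Rubinstein, Y.~Zhang, Symmetry notions for toric Fanos, arXiv:2511.14122.

\bibitem[Kle88]{Kle88} P.~Kleinschmidt, A classification of toric varieties with few generators,
{\em Aequationes Math.} 35 (1988), 254--266.

\bibitem[Mab87]{Mab87} T.~Mabuchi, Einstein--K\"ahler forms, Futaki invariants and convex geometry on toric Fano
varieties, {\em Osaka J. Math.} 24 (1987), 705--737.

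\bibitem[Mat93]{Mat93} Yu.~V.~Matiyasevich, {\em Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem[Nak15]{Nak15} Y.~Nakagawa, On the examples of Nill and Paffenholz, {\em Internat. J. Math.} 26 (2015).

\bibitem[Nil06]{Nil06} B.~Nill, Complete toric varieties with reductive automorphism group,
{\em Math. Z.} 252 (2006), 767--786. Numbering as in the 2004 preprint arXiv:math/0407491.

\bibitem[NP11]{NP11} B.~Nill, A.~Paffenholz, Examples of K\"ahler--Einstein toric Fano manifolds associated to
non-symmetric reflexive polytopes, {\em Beitr. Algebra Geom.} 52 (2011), 297--304; arXiv:0905.2054.

\bibitem[OSY12]{OSY12} H.~Ono, Y.~Sano, N.~Yotsutani, An example of an asymptotically Chow unstable manifold with
constant scalar curvature, {\em Ann. Inst. Fourier} 62 (2012), 1265--1287.

\bibitem[RTZ21]{RTZ21} Y.~A.~Rubinstein, G.~Tian, K.~Zhang, Basis divisors and balanced metrics,
{\em J. Reine Angew. Math.} 778 (2021), 171--218.

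\bibitem[Val79]{Val79} L.~G.~Valiant, Completeness classes in algebra,
{\em Proc. 11th ACM Symposium on Theory of Computing} (1979), 249--261.

\bibitem[WZ04]{WZ04} X.-J.~Wang, X.~Zhu, K\"ahler--Ricci solitons on toric manifolds with positive first Chern class,
{\em Adv. Math.} 188 (2004), 87--103.

\end{thebibliography}

\end{document}
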